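\documentclass[11pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Alex}{\operatorname{Alex}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\tg}{\operatorname{tg}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ca}{\tilde\measuredangle}
\newcommand{\ang}{\measuredangle}
\newcommand{\dR}{\mathbb R}
\newcommand{\dM}{\mathbb M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Doubling of Alexandrov spaces of arbitrary dimension}
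\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perelman's Doubling Theorem says that a finite-dimensional Alexandrov space, glued to a copy of itself along the boundary, keeps its lower curvature bound. We remove the restriction on the dimension. Let $X$ be a complete length space with curvature $\ge\kappa$, not assumed to be locally compact, separable or geodesic, and let $E\subseteq X$ be closed. We prove that the double of $X$ along $E$ has curvature $\ge\kappa$ if and only if $\sn_\kappa\circ\dist_E$ is $\kappa$-concave near $E$. In particular, the sublevel sets of Busemann functions in any nonnegatively curved geodesic space, such as a Wasserstein space, have nonnegatively curved doubles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

We write $\Alex(\kappa)$ for the class of complete length spaces in which
\begin{equation}\label{e:four}
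\ca(p;x,y)+\ca(p;y,z)+\ca(p;z,x)\le 2\pi
\end{equation}
whenever the three comparison angles in the plane of curvature $\kappa$ are defined. We call $p$ the \emph{center} of the quadruple. Nothing is assumed about the dimension. Besides the finite-dimensional spaces of \cite{BGP}, the class $\Alex(0)$ contains the closed convex subsets of Hilbert space and the Wasserstein spaces over nonnegatively curved spaces \cite{Stu}.

Several basic results are known in this generality, among them the globalization theorem \cite{Pla}, the existence of gradient flows \cite{AKP}, the splitting theorem \cite{Mit10} and the rigidity case of Toponogov's theorem \cite{Yok}. The following one has been available only in finite dimensions.

\begin{theorem}[\cite{Per}]\label{t:perelman}
If $X\in\Alex(\kappa)$ is finite-dimensional and $\partial X\neq\varnothing$, then two copies of $X$ glued along $\partial X$ form a space in $\Alex(\kappa)$.
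\end{theorem}

Petrunin \cite{Pet97} extended this to two different spaces with intrinsically isometric boundaries. Partial gluings, self-gluings and gluings of several pieces are studied in \cite{Mit16,GL}. All these results are finite-dimensional. The proofs of Perelman and Petrunin are inductions on the dimension, because the space of directions at a point of the seam is again a glued space, of one dimension less. In infinite dimensions there is no such induction. Moreover, spaces of directions need not be compact and tangent cones need not be length spaces \cite{Hal}.

In this paper we determine exactly when a double keeps the curvature bound, in every dimension. To our knowledge the infinite-dimensional case was open, although we know of no place where it is stated as a formal conjecture.

\subsection{Notion of doubling}

The first difficulty is that an infinite-dimensional space may have no useful boundary.

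\begin{example}\label{ex:cube}
Let $Q=\{x\in\ell^2: 0\le x_k\le 2^{-k}\text{ for all }k\}$. Every facet $\{x_k=0\}$ has a claim to belong to the boundary, and $Q$ can be doubled along any one of them. But the union of these facets is dense in $Q$, so the only closed set that contains them all is $Q$ itself. \hfill$\Box$
\end{example}

We therefore treat the seam as part of the data.

\begin{definition}
Let $X$ be a complete length space and let $E\subseteq X$ be closed and nonempty. The \emph{double} $D(X,E)$ is the union of two copies $X^+$ and $X^-$ of $X$, identified along $E$, with the metric
\[
|x^+y^+|=|x^-y^-|=|xy|,\qquad |x^+y^-|=\inf_{z\in E}\big(|xz|+|zy|\big).
\]
\end{definition}

The double is a complete length space. The folding map $D(X,E)\to X$ is $1$-Lipschitz. The reflection $x^\pm\mapsto x^\mp$ is an isometry whose fixed set is $E$.

\subsection{Concavity of the distance to the seam}

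Let $\sn=\sn_\kappa$ be the solution of $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$. Put $\varpi=\pi/\sqrt\kappa$ if $\kappa>0$, and $\varpi=\infty$ otherwise. A continuous function $u$ on an open set $U$ is \emph{$\kappa$-concave} if
\[
(u\circ\gamma)''+\kappa\,u\circ\gamma\le0
\]
in the barrier sense, for every unit speed geodesic $\gamma$ in $U$. For $\kappa=0$ this is ordinary concavity.

If $X$ is finite-dimensional, then $\sn\circ\dist_{\partial X}$ is $\kappa$-concave; see \cite{Per}, \cite{AB} and \cite[\S3.3]{Pet07}. This property makes sense for any closed set in any space, and it turns out to be the only one that matters.

\subsection{Main results}

\begin{theorem}[Doubling]\label{t:main}
Let $X\in\Alex(\kappa)$, let $E\subseteq X$ be closed and nonempty, and put $\rho=\dist_E$. The following are equivalent.
\begin{enumerate}
\item $D(X,E)\in\Alex(\kappa)$.
\item $\sn\circ\rho$ is $\kappa$-concave on $\{\rho<\varpi/2\}$.
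\item $\sn\circ\rho$ is $\kappa$-concave on $\{\rho<r_0\}$ for some $r_0>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For finite-dimensional $X$ and $E=\partial X$, the theorem shows that Theorem \ref{t:perelman} is equivalent to the concavity theorem just quoted. We do not claim an independent proof of the latter.
\end{remark}

The next result gives admissible seams in every nonnegatively curved geodesic space that contains a ray. For a ray $\gamma$, let $b_\gamma(x)=\lim_{t\to\infty}(t-|x\gamma(t)|)$ be its Busemann function.

\begin{corollary}\label{c:busemann}
Let $X\in\Alex(0)$ be geodesic and let $b=\sup b_\gamma$, taken over any nonempty family of rays issuing from one point. Then for every $c>0$ the double of $\{b\le c\}$ along $\{b=c\}$ belongs to $\Alex(0)$.
\end{corollary}

\begin{example}
Let $X$ be the quadratic Wasserstein space over $\dR^n$. The dilations of a measure $\nu$ with second moment $1$ form a ray from the Dirac mass at the origin. Its Busemann function is the maximal correlation
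\[
b_\nu(\mu)=\max_\Pi\int\langle x,y\rangle\,d\Pi(x,y),
\]
where $\Pi$ runs over the couplings of $\mu$ and $\nu$. So the set of measures whose correlation with each member of a given family is at most $1$ has a nonnegatively curved double. \hfill$\Box$
\end{example}

We also obtain a self-gluing theorem. In finite dimensions, Ge and Li \cite{GL} prove it for involutions that are defined only on the boundary. As they do, we view the self-gluing as a quotient of a two-sheeted gluing.

\begin{corollary}\label{c:involution}
Suppose that $(X,E)$ satisfies the conditions of Theorem \ref{t:main}, and let $\phi$ be an isometric involution of $X$ with $\phi(E)=E$. Then the space obtained from $X$ by gluing $z$ to $\phi(z)$ for all $z\in E$ belongs to $\Alex(\kappa)$.
\end{corollary}

\begin{remark}
We do not prove the infinite-dimensional version of Petrunin's theorem for two different spaces. Our argument uses one family of radial curves on both sides of the seam, and this is not available when the two seams are only intrinsically isometric.
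\end{remark}

\subsection{Convention and notation}
\begin{enumerate}
\item $\cs=\sn'$, $\tg=\sn/\cs$ and $\md(t)=\int_0^t\sn$. Thus $\cs+\kappa\md=1$ and $(1+\cs)\md=\sn^2$.
\item $\dM^k$ is the $k$-dimensional model space of curvature $\kappa$. A hinge in $\dM^k$ with sides $a,b$ and angle $\psi$ has opposite side $c$ given by
\begin{equation}\label{e:cos}
\md c=\md a\,\cs b+\md b-\sn a\,\sn b\,\cos\psi .
\end{equation}
\item A geodesic $[xy]$ is a shortest path. Its direction at $x$ is $\uparrow_x^y$, and $\log_xy=|xy|\uparrow_x^y$. The angle of a hinge at $x$ is $\ang(x;y,z)$.
\item $T_x$ is the completed cone over the geodesic directions at $x$, and $\langle v,v'\rangle=|v||v'|\cos\ang(v,v')$.
\item We always write $\rho=\dist_E$ and $u=\sn\circ\rho$.
\end{enumerate}

\section{Outline of the Proof}\label{s:outline}

The main implication is (3)$\Rightarrow$(1). It has three steps.

\smallskip
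\noindent(Step 1.) We estimate $u$ along the radial curves that issue from a point $w\notin E$ close to $E$. The directions in which $u$ does not increase to first order lead to points that are almost on $E$ (Section \ref{s:radial}).

\smallskip
\noindent(Step 2.) We prove \eqref{e:four} for centers $z_0\in E$ (Section \ref{s:seam}). We never examine the tangent cone at $z_0$. Instead we approach $z_0$ by generic points $w$, at which the finitely many relevant directions span a Euclidean space. In the limit the configuration is modelled on a half-space of $\dM^k$, and Step 1 turns points of the bounding hyperplane into points of $E$. Reflecting the half-space gives a model for the double.

\smallskip
\noindent(Step 3.) Alexandrov's Lemma carries \eqref{e:four} from centers on $E$ to all nearby centers (Section \ref{s:proof}).

\smallskip
The implication (1)$\Rightarrow$(2) is proved in Section \ref{s:converse}.

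Radial curves are due to Perelman and Petrunin \cite{PP}, and Step 1 is a dimension-free variant of the estimate for concave functions in \cite[\S3.1]{Pet07}. Moving the center to a generic point is the device used in \cite{AKP} to prove the $(1+n)$-point comparison. Arguments like Step 3 are standard; compare \cite[\S5]{GL}.

We use the following facts. They hold for every $X\in\Alex(\kappa)$ and are proved in \cite[Chapters 8, 13 and 16]{AKP}.

\begin{enumerate}
\item[(F1)] Geodesics do not branch, and adjacent angles add up to $\pi$. The comparison angle of a hinge does not decrease when a side is shortened, and it is at most the angle of the hinge. The first variation inequality $d_x\dist_a(v)\le-\langle\uparrow_x^a,v\rangle$ holds for every geodesic $[xa]$. The cone $T_x$ satisfies \eqref{e:four} with $\kappa=0$.

\item[(F2)] (Globalization.) A complete length space in which \eqref{e:four} holds in a neighborhood of each point belongs to $\Alex(\kappa)$.

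\item[(F3)] (Generic points; see also \cite{Pla}.) Given $x_0,\dots,x_N\in X$, there is a dense set of points $w$ with the following property: geodesics $[wx_i]$ exist, and all the vectors $\log_wx_i$ lie in a subcone of $T_w$ that is isometric to a Euclidean space.

\item[(F4)] (Radial curves.) If $0<|wx|<\varpi/2$, then $\dist_w$ has a gradient $g=\nabla_x\dist_w$, with $|g|\le1$ and $d_x\dist_w(v)\le\langle g,v\rangle$ for all $v\in T_x$. With $s_0=|wx|$, there is a unique locally Lipschitz curve $\sigma\colon[s_0,\varpi/2)\to X$ such that $\sigma(s_0)=x$ and the right derivative is
\[
\sigma^+(s)=\frac{\tg|w\sigma(s)|}{\tg s}\,\nabla_{\sigma(s)}\dist_w .
\]
It satisfies $s_0\le|w\sigma(s)|\le s$. We call it the radial curve from $w$ that starts at $x$.
\end{enumerate}

We first dispose of the questions of existence. Call $(X,E)$ \emph{saturated} if $X$ is geodesic and $\inf_{z\in E}(|xz|+|zy|)$ is attained for all $x,y\in X$. Then every point has a nearest point in $E$, and $D(X,E)$ is geodesic.

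\begin{lemma}\label{l:ultra}
It suffices to prove Theorem \ref{t:main} for saturated pairs.
\end{lemma}

\begin{proof}
Let $X^\omega$ be the ultrapower of $X$ for a nonprincipal ultrafilter on $\mathbb N$, and let $E^\omega\subseteq X^\omega$ be the ultrapower of $E$. Then $X^\omega$ is a geodesic space in $\Alex(\kappa)$ that contains $X$.

Given $x=(x_n)$ and $y=(y_n)$, choose $z_n\in E$ that minimizes $|x_nz|+|zy_n|$ up to $1/n$. The point $(z_n)$ minimizes $|xz|+|zy|$ on $E^\omega$. Hence $(X^\omega,E^\omega)$ is saturated, its double is $D(X,E)^\omega$, and $\dist_{E^\omega}$ is the ultralimit of $\rho$. So (1) holds for $(X,E)$ if and only if it holds for $(X^\omega,E^\omega)$, and (2) passes from $X^\omega$ to $X$.

It remains to see that (3) passes from $X$ to $X^\omega$. Take a geodesic in $X^\omega$ that lies in $\{\dist_{E^\omega}<r_0\}$, and let $\gamma$ be a closed subsegment of its interior. Since geodesics do not branch, $\gamma$ is the only geodesic between its ends. By (F3) we may represent these ends by sequences $a_n,b_n$ that are joined by geodesics $\gamma_n$ in $X$. The ultralimit of $\gamma_n$ must be $\gamma$. Thus $\omega$-almost all $\gamma_n$ lie in $\{\rho<r_0\}$, and $\kappa$-concavity passes to the limit along $\gamma$. By continuity it holds along the whole geodesic.
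\end{proof}

From now on $(X,E)$ is saturated. We assume $E\ne X$, since otherwise there is nothing to prove. After rescaling we have $|\kappa|\le1$. When (3) is assumed, we take $r_0\le1$ and put $r=r_0/100$.

\section{Radial Curves}\label{s:radial}

This section contains Step 1. We begin with two consequences of (3).

\begin{lemma}\label{l:support}
Assume (3).
\begin{enumerate}
\item[(a)] Let $x\notin E$, let $z\in E$ be nearest to $x$, and let $[xy]\subset\{\rho<r_0\}$ be a geodesic of length $t\le1$. Then
\begin{equation}\label{e:support}
u(y)\le u(x)\cs t-\cs\rho(x)\,\sn t\,\cos\ang(x;z,y).
\end{equation}
\item[(b)] $X\setminus E$ is dense in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $\kappa$-concave function $f$ on $[0,t]$ satisfies
\[
f(t)\le f(0)\cs t+f^+(0)\sn t.
\]
We have $\rho\le\dist_z$, with equality at $x$. So the right derivative of $u$ along $[xy]$ at $x$ is at most $-\cs\rho(x)\cos\ang(x;z,y)$. This proves (a).

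For (b), suppose that a ball lies in $E$, and join its center to a point of $X\setminus E$ by a geodesic. Consider the maximal initial segment contained in $E$. At its far end $u$ vanishes and has left derivative $0$. By $\kappa$-concavity, $u\le0$ slightly beyond this end. This contradicts maximality.
\end{proof}

Let $\sigma\colon[s_0,s_1]\to X$ be a radial curve from $w$. For a function $h$ and $c\in\{0,1\}$, put
\[
\Phi_{h,c}(s)=\frac{h(\sigma(s))-h(w)\cs s-c\md s}{\sn s}.
\]
Part (a) of the next lemma is the known radial monotonicity \cite{PP,AKP}. We include it because the same computation gives part (b).

\begin{lemma}\label{l:radial}
\begin{enumerate}
\item[(a)] In any geodesic space in $\Alex(\kappa)$, if $|wa|<\varpi/2$ and $h=\md\circ\dist_a$, then $\Phi_{h,1}$ is nonincreasing.
\item[(b)] Assume (3). If $\rho(w)<r$ and $s_1\le r$, then
\[
\Phi_{u,0}(s_1)\le\max\{\Phi_{u,0}(s_0),0\}+u(w).
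\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s$, and put $x=\sigma(s)$, $\ell=|wx|$ and $g=\nabla_x\dist_w$. We first show that the upper right Dini derivative satisfies
\begin{equation}\label{e:dini}
D^+(h\circ\sigma)(s)\le\frac{\tg\ell}{\tg s}\cdot\frac{h(x)\cs\ell-h(w)+c\md\ell}{\sn\ell}.
\end{equation}
Here $(h,c)=(\md\circ\dist_a,1)$ in case (a). In case (b), $(h,c)=(u,0)$ and we assume $x\notin E$.

In case (a), both sides vanish if $x=a$. Otherwise put $e=\uparrow_x^a$. By comparison,
\[
\langle g,e\rangle\ge d_x\dist_w(e)\ge-\cos\ca(x;w,a).
\]
The first variation inequality gives $d_xh(g)\le\sn|xa|\cos\ca(x;w,a)$. Now \eqref{e:dini} follows from \eqref{e:cos}.

In case (b), let $z\in E$ be nearest to $x$ and put $e=\uparrow_x^z$. Let $y_\tau\in[xz]$ be the point at distance $\tau$ from $x$, and put $\ell(\tau)=|wy_\tau|$. For small $\tau>0$ we have $y_\tau\notin E$, and $z$ is nearest to $y_\tau$. Wherever $\ell(\tau)$ is differentiable, the first variation inequality in both directions along $[xz]$ gives $\ell'(\tau)=-\cos\ang(y_\tau;z,w)$. Applying \eqref{e:support} to $[y_\tau w]$, we get
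\[
\ell'(\tau)\ge-\frac{u(y_\tau)\cs\ell(\tau)-u(w)}{\cs\rho(y_\tau)\,\sn\ell(\tau)}
\]
for almost every small $\tau$. The right side is continuous in $\tau$. Integrating and letting $\tau\to0$, we obtain
\[
\langle g,e\rangle\ge d_x\dist_w(e)\ge-\frac{u(x)\cs\ell-u(w)}{\cs\rho(x)\,\sn\ell}.
\]
Since $\rho\le\dist_z$ with equality at $x$, we have $D^+(u\circ\sigma)(s)\le-\cs\rho(x)\langle e,\sigma^+(s)\rangle$. This proves \eqref{e:dini} in case (b).

Now put
\[
k(t)=\frac{h(w)-c\md t}{\cs t},\qquad m(t)=h(w)\cs t+c\md t.
\]
The right side of \eqref{e:dini} equals $(h(x)-k(\ell))/\tg s$. A direct computation gives $m'=(m-k)/\tg$. Therefore
\begin{equation}\label{e:phi}
D^+\Phi_{h,c}(s)\le\frac{k(s)-k(\ell)}{\tg s\,\sn s},\qquad\text{where }\ell\le s .
\end{equation}

In case (a),
\[
k'=(\kappa h(w)-1)\frac{\sn}{\cs^2}=-\cs|wa|\,\frac{\sn}{\cs^2}\le0.
\]
So $D^+\Phi_{h,1}\le0$, which proves (a).

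In case (b), $k=u(w)/\cs$. If $\kappa\le0$, the right side of \eqref{e:phi} is nonpositive. If $0<\kappa\le1$, it is at most
\[
u(w)\,\frac{1-\cs s}{\sn^2s}=\frac{\kappa\,u(w)}{1+\cs s}\le u(w).
\]
Thus $D^+\Phi_{u,0}\le u(w)$ whenever $\sigma(s)\notin E$. If $\sigma(s)\in E$, then $\Phi_{u,0}(s)=-u(w)/\tg s\le0$. Integrate from the last time at which $\sigma$ lies in $E$, or from $s_0$ if there is no such time. Since $s_1\le1$, we obtain (b).
\end{proof}

\begin{proposition}\label{p:shoot}
Assume (3). Let $0<\rho(w)<r$, and let $n$ be the direction from $w$ to a nearest point of $E$. Let $x_0,\dots,x_N\in B_{2r}(w)\setminus\{w\}$, with chosen geodesics $[wx_i]$. For every unit vector $\xi\in T_w$, every $s\in(0,r]$ and every $\epsilon>0$, there is $y\in X$ such that
\begin{align}
\md|x_iy|&\le\md|wx_i|\,\cs s+\md s-\sn|wx_i|\,\sn s\,\langle\uparrow_w^{x_i},\xi\rangle+\epsilon\quad\text{for all }i,\label{e:shoot1}\\
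u(y)&\le3u(w)+\max\{0,-\cs\rho(w)\langle n,\xi\rangle\}+\epsilon.\label{e:shoot2}
\end{align}
\end{proposition}

\begin{proof}
Geodesic directions are dense, so we may assume that $\xi$ is the direction of a geodesic and prove the inequalities with $\epsilon=0$. Choose a point on this geodesic at distance $s_0\in(0,s)$ from $w$. Let $\sigma$ be the radial curve from $w$ that starts there, and put $y=\sigma(s)$.

For $h=\md\circ\dist_{x_i}$, hinge comparison gives
\[
\Phi_{h,1}(s_0)\le-\sn|wx_i|\,\langle\uparrow_w^{x_i},\xi\rangle.
\]
So \eqref{e:shoot1} follows from Lemma \ref{l:radial}(a). By \eqref{e:support},
\[
\Phi_{u,0}(s_0)\le-\cs\rho(w)\langle n,\xi\rangle.
\]
Since $\cs s\le2$ and $\sn s\le1$, inequality \eqref{e:shoot2} follows from Lemma \ref{l:radial}(b). In both applications all points and geodesics stay in $\{\rho<10r\}$.
\end{proof}

\section{Comparison at the Seam}\label{s:seam}

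This section contains Step 2. Throughout it we assume (3).

\begin{lemma}\label{l:linear}
Let $V\subseteq T_w$ be a subcone isometric to a Euclidean space, and let $n\in T_w$. Then $v\mapsto\langle n,v\rangle$ is linear on $V$.
\end{lemma}

\begin{proof}
Let $v$ be the midpoint of $v_1,v_2\in V$. Inequality \eqref{e:four} in $T_w$, with center $v$ and points $v_1,v_2,n$, gives
\[
|nv|^2\ge\tfrac12|nv_1|^2+\tfrac12|nv_2|^2-\tfrac14|v_1v_2|^2 .
\]
Since $2\langle n,v\rangle=|n|^2+|v|^2-|nv|^2$, the function $\langle n,\cdot\rangle$ is convex on $V$. In particular $\langle n,v\rangle+\langle n,-v\rangle\ge0$. The triangle inequality for angles gives $\ang(n,v)+\ang(n,-v)\ge\pi$, which is the opposite inequality. A convex odd function is linear.
\end{proof}

The following theorem takes the place of the induction on the dimension.

\begin{theorem}[Half-space model]\label{t:model}
Let $z_0\in E$ and $x_1,\dots,x_N\in B_r(z_0)$. Then there are a model space $\dM^k$, a closed half-space in it bounded by a totally geodesic hyperplane $H$, a point $o\in H$, and points $\tilde x_1,\dots,\tilde x_N$ of the half-space, with the following properties.
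\begin{enumerate}
\item[(i)] $|z_0x_i|=|o\tilde x_i|$ and $|x_ix_j|\le|\tilde x_i\tilde x_j|$ for all $i,j$.
\item[(ii)] For every $\tilde z\in H$ with $|o\tilde z|\le r$ and every $\epsilon>0$, there is $z\in E$ such that $|zx_i|\le|\tilde z\tilde x_i|+\epsilon$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l:support}(b) we can choose an extra point $x_0\in B_r(z_0)\setminus E$. By the same lemma and (F3), there are points $w_j\to z_0$, outside $E\cup\{x_0,\dots,x_N\}$, such that the vectors $v_{ij}=\log_{w_j}x_i$, $0\le i\le N$, span a Euclidean subcone $V_j\subseteq T_{w_j}$. Passing to a subsequence, we identify all $V_j$ with one space $\dR^k$, where $k\le N+1$.

Let $n_j$ be the direction from $w_j$ to a nearest point of $E$. By Lemma \ref{l:linear} there is $m_j\in\dR^k$ with $|m_j|\le2$ such that
\[
-\cs\rho(w_j)\,\langle n_j,v\rangle=\langle m_j,v\rangle\qquad\text{for all }v\in V_j=\dR^k.
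\]
After passing to a further subsequence, $m_j\to m$ and $v_{ij}\to v_i$. Note that $|v_i|=|z_0x_i|$.

Apply \eqref{e:support} to the geodesic $[w_jx_i]$ and let $j\to\infty$. Since $u(w_j)\to0$, we get
\[
u(x_i)\le\frac{\sn|v_i|}{|v_i|}\,\langle m,v_i\rangle\qquad\text{whenever }v_i\ne0.
\]
Thus $\langle m,v_i\rangle\ge0$ for all $i$. Also $u(x_0)>0$, so $m\neq0$; this is the purpose of the extra point.

Identify $\dR^k$ with the tangent space of $\dM^k$ at a point $o$. Put $\tilde x_i=\exp_o v_i$, and let $H$ be the hyperplane through $o$ orthogonal to $m$. All $\tilde x_i$ lie on one side of $H$. Property (i) is the limit of hinge comparison at $w_j$.

For (ii), we take $z=z_0$ if $\tilde z=o$. Otherwise write $\tilde z=\exp_o(s\xi)$, where $0<s\le r$, $|\xi|=1$ and $\langle m,\xi\rangle=0$. Regard $\xi$ as a vector in $V_j$, and apply Proposition \ref{p:shoot} at $w_j$ with error $1/j$. We obtain points $y_j$. By \eqref{e:shoot1} and \eqref{e:cos},
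\[
\limsup_{j\to\infty}|y_jx_i|\le|\tilde z\tilde x_i|\qquad\text{for all }i.
\]
By \eqref{e:shoot2},
\[
u(y_j)\le3u(w_j)+\max\{0,\langle m_j,\xi\rangle\}+1/j\longrightarrow0 .
\]
The points $y_j$ stay near $z_0$, so $\rho(y_j)\to0$. For large $j$, a point of $E$ nearest to $y_j$ is the required $z$.
\end{proof}

\begin{corollary}\label{c:seam}
Inequality \eqref{e:four} holds in $D(X,E)$ for every center $z_0\in E$ and all points $y_1,y_2,y_3\in B_r(z_0)\setminus\{z_0\}$.
\end{corollary}

\begin{proof}
Let $x_i\in X$ be the image of $y_i$ under the folding map, and apply Theorem \ref{t:model} to $x_1,x_2,x_3$. Put $\tilde y_i=\tilde x_i$ if $y_i\in X^+$. Otherwise let $\tilde y_i$ be the mirror image of $\tilde x_i$ in $H$. Then $|z_0y_i|=|o\tilde y_i|$.

We claim that $|y_iy_j|\le|\tilde y_i\tilde y_j|$. If both points or neither of them lie in $X^+$, this is (i). In the remaining case, the segment $[\tilde y_i\tilde y_j]$ meets $H$ at a point $\tilde z$ with $|o\tilde z|\le r$. For $z\in E$ as in (ii),
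\[
|y_iy_j|\le|x_iz|+|zx_j|\le|\tilde x_i\tilde z|+|\tilde z\tilde x_j|+2\epsilon=|\tilde y_i\tilde y_j|+2\epsilon .
\]
The claim follows.

Hence $\ca(z_0;y_i,y_j)\le\ang(o;\tilde y_i,\tilde y_j)$. The three angles between three vectors of a Euclidean space add up to at most $2\pi$.
\end{proof}

\section{Concavity from Doubling}\label{s:converse}

In this section we assume (1), and we write $D=D(X,E)$. We recover the support inequality \eqref{e:support}.

\begin{lemma}\label{l:converse}
Let $0<\rho(x)<\varpi/2$ and let $z\in E$ be nearest to $x$. Then \eqref{e:support} holds for all $y\in X$ sufficiently close to $x$.
\end{lemma}

\begin{proof}
We identify $X$ with $X^+$ and assume $0<|zy|<\varpi/2$. Put $\theta=\ang(z;x,y)$. The main point is the inequality
\begin{equation}\label{e:normal}
u(y)\le\sn|zy|\,\cos\theta .
\end{equation}
It is trivial if $\theta=0$, so let $\theta>0$.

Let $x'$ be the mirror image of $x$. Since $|xx'|=2\rho(x)$, the path $[xz]\cup[zx']$ is a geodesic in $D$. Hence $\ang(z;x',y)=\pi-\theta$. Let $y_t\in[zy]$ be the point at distance $t$ from $z$. Every path from $y_t$ to $x'$ meets $E$. Together with the first variation inequality, this gives
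\[
\rho(y_t)+\rho(x)\le|y_tx'|\le\rho(x)+t\cos\theta+o(t).
\]
In particular $\theta\le\pi/2$.

Let $z_t\in E$ be nearest to $y_t$. Then $|y_tz_t|\le t\cos\theta+o(t)$ and $|zy_t|=t$. So $z_t\ne z$ for small $t$, and the law of sines gives
\[
\limsup_{t\to0}\ca(z;y_t,z_t)\le\tfrac\pi2-\theta.
\]
The angle $\psi_t=\ca(z;y,z_t)$ is at most $\ca(z;y_t,z_t)$, so it satisfies the same bound.

Let $\sigma$ be the radial curve in $D$ from $z$ that starts at $z_t$. The reflection fixes $z$ and $z_t$. By uniqueness it fixes $\sigma$, so $\sigma$ lies in $E$. By Lemma \ref{l:radial}(a), $|y\sigma(s)|$ is at most the side opposite to the angle $\psi_t$ in the model hinge with sides $|zy|$ and $s$.

Choose $s$ so that this hinge spans a triangle with a right angle at the end of the second side, that is, $\tg s=\tg|zy|\cos\psi_t$. This value stays bounded away from $0$ as $t\to0$, so it lies in the domain of $\sigma$ for small $t$. We obtain $u(y)\le\sn|zy|\sin\psi_t$. Letting $t\to0$ proves \eqref{e:normal}.

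Finally, $\theta\ge\ca(z;x,y)$. In the comparison triangle of $x,y,z$ we have
\[
\sn|zy|\cos\ca(z;x,y)=\sn\rho(x)\,\cs|xy|-\cs\rho(x)\,\sn|xy|\,\cos\ca(x;z,y).
\]
Since $\ca(x;z,y)\le\ang(x;z,y)$, inequality \eqref{e:support} follows from \eqref{e:normal}.
\end{proof}

\begin{proposition}\label{p:converse}
The function $u$ is $\kappa$-concave on $\{\rho<\varpi/2\}$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a unit speed geodesic of $X$ in this set, and let $x=\gamma(0)$ be an interior point of it.

Suppose that $x\in E$. Replace one half of $\gamma$ by its mirror image. The folding map is $1$-Lipschitz, so the new path is a geodesic of $D$. Geodesics in $D$ do not branch, so the reflected half lies in $E$. The same holds for the other half, and $u\circ\gamma\equiv0$.

Suppose that $x\notin E$. Let $\alpha$ be the angle between $\gamma^+(0)$ and the direction to a nearest point of $E$. The opposite direction of $\gamma$ makes the angle $\pi-\alpha$ with it. By Lemma \ref{l:converse},
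\[
u(\gamma(t))\le u(x)\cs t-\cs\rho(x)\cos\alpha\,\sn t
\]
for all small $t$ of either sign. The right side solves $f''+\kappa f=0$ and agrees with $u\circ\gamma$ at $t=0$. It is the required barrier.
\end{proof}

\section{Proof of the Main Results}\label{s:proof}

We recall Alexandrov's Lemma in the form that we need \cite{AKP}. Let $z$ be an interior point of a geodesic $[pq]$, let $y\ne p,z$, and assume that all distances are small. If $\ca(z;p,y)+\ca(z;q,y)\le\pi$, then $\ca(p;q,y)\le\ca(p;z,y)$.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:ultra} we may assume that $(X,E)$ is saturated. Proposition \ref{p:converse} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial.

Assume (3). Every point of $D(X,E)\setminus E$ has a neighborhood contained in $X^+$ or in $X^-$. By (F2) it therefore suffices to verify \eqref{e:four} for quadruples $(p;y_1,y_2,y_3)$ in a ball $B_{r/10}(z_0)$ with $z_0\in E$. If $p\in E$, this is Corollary \ref{c:seam}. So by symmetry let $p\in X^+\setminus E$.

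Suppose that $y_1\notin X^+$. A geodesic $[py_1]$ meets $E$ at an interior point $z_1$. We claim that
\begin{equation}\label{e:replace}
\ca(p;y_1,y)\le\ca(p;z_1,y)\qquad\text{for every }y\in B_{r/2}(z_0)\setminus\{p\}.
\end{equation}
If $y=z_1$, both sides vanish. Otherwise apply Corollary \ref{c:seam} with center $z_1$ and points $p,y_1,y$, all of which lie within distance $r$ of $z_1$. Since $\ca(z_1;p,y_1)=\pi$, we get
\[
\ca(z_1;p,y)+\ca(z_1;y_1,y)\le\pi.
\]
Alexandrov's Lemma gives \eqref{e:replace}.

So replacing $y_1$ by $z_1$ does not decrease the left side of \eqref{e:four}. The new point lies in $B_{r/2}(z_0)$, so we can treat $y_2$ and then $y_3$ in the same way. After these replacements the whole quadruple lies in $X^+$, which is isometric to $X$. There \eqref{e:four} holds by assumption.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:busemann}]
The function $b$ is finite, convex and $1$-Lipschitz. Hence $C=\{b\le c\}$ is a closed convex set and belongs to $\Alex(0)$. Put $E=\{b=c\}$. By Theorem \ref{t:main} it suffices to show that $\dist_E=c-b$ on $C$.

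The inequality $\dist_E\ge c-b$ follows from the Lipschitz bound. For the converse, let $x\in C$ and $\epsilon>0$. Choose a ray $\gamma$ of the family and $t>c$ such that $t-|x\gamma(t)|>b(x)-\epsilon$. We have $b\ge t-\dist_{\gamma(t)}$ everywhere. So the point of $[x\gamma(t)]$ at distance $s$ from $x$ satisfies $b\ge b(x)-\epsilon+s$. Since $b(\gamma(t))\ge t>c$, this geodesic reaches $E$, and it does so within distance $c-b(x)+\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:involution}]
The map $\iota(x^\pm)=\phi(x)^\mp$ is an isometric involution of $D=D(X,E)$, and $D\in\Alex(\kappa)$. The natural map $X\to D/\iota$ is onto, $1$-Lipschitz, and identifies $z$ with $\phi(z)$ for $z\in E$. The distance in $D/\iota$ between the images of $x$ and $y$ is
\[
\min\Big\{|xy|,\ \inf_{z\in E}\big(|xz|+|\phi(z)y|\big)\Big\},
\]
which is at least their distance in the glued space. Hence $D/\iota$ is isometric to the glued space.

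Given a small quadruple in $D/\iota$, lift its center to $D$ and choose nearest lifts of the other three points. Distances to the center are preserved and the other distances do not decrease, so no comparison angle at the center decreases. Thus \eqref{e:four} holds locally in $D/\iota$, and (F2) completes the proof.
\end{proof}

\end{document}
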